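\documentclass[a4paper,oneside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\calP}{\mathcal P}
\newcommand{\calF}{\mathcal F}
\newcommand{\calB}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Polynomial dispersion and functions of bounded $s$-variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
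We determine the spaces of bounded variation between which periodic dispersive equations with polynomial dispersion act uniformly. For every $k\ge2$, the Fourier multipliers $e^{2\pi iP(n)}$, with $P$ a real polynomial of degree at most $k$, are uniformly bounded from $V^s(\T)$ to $V^r(\T)$ if and only if $s<2<r$. For the variation with respect to the quadratic coefficient of $P$, the exact range is $s<2$ and $r>4$. In particular, the critical exponents $2$ and $4$, found by Oskolkov and by Oskolkov and Chakhkiev for the discrete Hilbert transform with quadratic phase, persist in every degree. The main tool is a splitting of the evolution of a step function into a uniformly small part and a part of controlled quadratic variation.
\end{abstract}

\maketitle

\section{Introduction}
Dispersive equations on the torus $\T=\R/\Z$ with discontinuous initial data form a meeting point of harmonic analysis, number theory and optics. A step function reappears as a step function at rational times and turns into a continuous, highly irregular function at irrational times. This is known as the Talbot effect (see \cite{BK,Olver,Osk92}). In this paper we ask how much regularity survives \emph{at all times simultaneously}. We begin with the classical results.

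Write $e(x):=e^{2\pi ix}$ and let $\calP_k$ be the set of real polynomials $P(n)=\sum_{j=0}^k\alpha_jn^j$. The solution operators of linear equations with polynomial dispersion are the Fourier multiplier operators
\[
U_Pf(x):=\sum_{n\in\Z}e(P(n))\widehat f(n)e(nx),\qquad x\in\T .
\]
Up to a normalization of time, $P(n)=tn^2$ gives the Schr\"odinger group and $P(n)=tn^3$ the Airy group. Applying $U_P$ to the sawtooth function yields the discrete Hilbert transform with polynomial phase
\[
H(P;x):=\lim_{N\to\infty}\sum_{0<|n|\le N}\frac{e(P(n)+nx)}{2\pi in},
\]
which is the basic example of what Oskolkov \cite{Osk92} called a Vinogradov series.

\begin{theorem}[Arkhipov--Oskolkov \cite{AO}]\label{thm:AO}
For $k\ge2$ and $P\in\calP_k$ the series $H(P;x)$ converges for every $x\in\T$, and $|H(P;x)|\le C_k$.
\end{theorem}

See also Stein and Wainger \cite{SW}. Let $V^s$ be the space of functions of bounded $s$-variation on $\T$, and let $V^\infty$ be the space of bounded functions. Theorem \ref{thm:AO} says that the operators $U_P$ are uniformly bounded from $V^1$ to $V^\infty$. For $k=2$ much more is known:
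\begin{enumerate}[(i)]
\item Oskolkov \cite{Osk98} proved that $x\mapsto H(tn^2;x)$ has bounded weak quadratic variation uniformly in $t$. That is, it oscillates by more than $\lambda$ on at most $C\lambda^{-2}$ disjoint arcs. Hence $U_P\colon V^1\to V^r$ uniformly for $r>2$.
\item By Young's inequality for Stieltjes integrals \cite{Young}, it follows that $U_P\colon V^s\to V^\infty$ uniformly for $s<2$.
\item Oskolkov and Chakhkiev \cite{OC} proved that $t\mapsto H(tn^2;x)$ has bounded weak quartic variation uniformly in $x$. Hence it has bounded $r$-variation for $r>4$.
\end{enumerate}
The variation of Riemann's non-differentiable function, a close relative of $H(tn^2;x)$, was recently studied in \cite{Lind}.

\subsection{Dispersion of higher degree}
The quadratic theory benefits from two special facts: the modulus of a Gauss sum is known exactly, and the continued fraction expansion of $t$ describes quadratic Weyl sums of every length. For $k\ge3$ the known pointwise bounds for Weyl sums are far from the conjectured ones, and they deteriorate as $k$ grows. Regularity estimates for $U_Pf$ in H\"older and Besov spaces can be found in \cite{ES,Osk92}. The H\"older estimates require Diophantine conditions on the time, and their exponents depend on $k$.

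This leaves the problem of whether the variation bounds in (i)--(iii) hold for $k\ge3$, and with which exponents. To the best of our knowledge, this has been open already for the Airy equation.

\subsection{Statement of the main result}
It turns out that the critical exponents do not depend on the degree. Moreover, one can be arbitrarily close to the critical exponent for the data and for the solution at the same time.

\begin{theorem}\label{thm:main}
Let $k\ge2$, $s\in[1,\infty)$ and $r\in[1,\infty]$.
\begin{enumerate}[(a)]
\item The estimate
\begin{equation}\label{eq:space}
\sup_{P\in\calP_k}\|U_Pf\|_{V^r}\le C_{k,s,r}\|f\|_{V^s}
\end{equation}
holds for all trigonometric polynomials $f$ if and only if $s<2<r$.
\item The estimate
\begin{equation}\label{eq:time}
\sup_{P\in\calP_k}\,\sup_{x\in\T}\,\bigl\|t\mapsto U_{P+tn^2}f(x)\bigr\|_{V^r}\le C_{k,s,r}\|f\|_{V^s}
\end{equation}
holds for all trigonometric polynomials $f$ if and only if $s<2$ and $r>4$.
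\end{enumerate}
If $s<2$, then for every $f\in V^s$ the symmetric partial sums of $U_Pf$ converge everywhere, and \eqref{eq:space} and \eqref{eq:time} hold for $f$ in the stated ranges. If in addition one of $\alpha_2,\dots,\alpha_k$ is irrational, then $U_Pf$ is continuous.
\end{theorem}

The theorem appears to be new for $k=2$ as well, since interpolation between (i) and (ii) only reaches $\frac1r<\frac1s-\frac12$. For the Hilbert transform we obtain the following.

\begin{corollary}\label{cor:H}
Let $k\ge2$. Uniformly in the remaining variables, $H(P;x)$ has bounded $r$-variation in $x$ for every $r>2$, and in $\alpha_2$ for every $r>4$. Moreover, for $\lambda\in(0,1]$, the number of disjoint arcs on which $H(P;\cdot)$ oscillates by more than $\lambda$ is at most $C_k\lambda^{-2}\log^2(2/\lambda)$.
\end{corollary}

We do not know whether the logarithm can be removed for $k\ge3$. Thus the weak type endpoints in (i) and (iii) remain open in higher degree (see Problem \ref{prob:weak}).

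The polynomial form of the phase is essential. For instance, for the Benjamin--Ono equation, whose dispersion is $n|n|$, data of bounded variation can become unbounded (see \cite{Chen}). The next example shows that $s=2$ has to be excluded even for one fixed $P$.

\begin{example}\label{ex:HL}
Let $P(n)=\sqrt2\,n^2$ and $f_L(x)=\sum_{n=1}^L\frac1ne(-P(n)+nx)$. Hardy and Littlewood \cite{HL} showed that $|\sum_{n=1}^Ke(P(n)+nx)|\le CK^{1/2}$ for all $K$ and $x$. By summation by parts and Bernstein's inequality, the part of $f_L$ with $K\le n<2K$ is $O(K^{-1/2})$ and has derivative $O(K^{1/2})$. Summing over dyadic $K$, we see that $(f_L)_{L\ge1}$ is bounded in $C^{1/2}(\T)$, and therefore in $V^2$. However, $U_Pf_L(0)\ge\log L$.
\end{example}

Our second example concerns a nonlinear equation.

\begin{example}
Let $s<2$, let $f\in V^s$ be real-valued with mean zero, and let $u$ solve the Korteweg--de Vries equation $u_t+u_{xxx}+uu_x=0$ on $\T$ with $u(0)=f$. Then $f\in H^\sigma(\T)$ for $0<\sigma<\frac12$. By Erdo\u{g}an and Tzirakis \cite{ET}, the difference $u(t)-e^{-t\partial_x^3}f$ belongs to $H^{\sigma_1}(\T)$ for all $\sigma_1<\sigma+1$, and hence to $V^1$. Theorem \ref{thm:main} now gives $u(t)\in V^r$ for every $r>2$ and every $t\in\R$.
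\end{example}

\subsection{Methodology}
As in the multiplier theorem of Coifman, Rubio de Francia and Semmes \cite{CRS}, we expand a function of bounded $s$-variation into step functions. For an integer $M\ge1$, we call $f\colon\T\to\C$ an \emph{$M$-step function} if it is right-continuous and piecewise constant, has at most $M$ jumps and satisfies $|f|\le1$. Let $\Pi_N$ be a smooth truncation to frequencies $|n|\le 2N$. The central estimate reads as follows.

\begin{theorem}\label{thm:split}
For $k\ge2$ there is a $c=c_k\in(0,1]$ with the following property. Let $P\in\calP_k$, let $N_0$ be a power of two and let $R\ge2$. Then there is a Fourier multiplier operator $G$ with finitely supported symbol such that for all $M$-step functions $f$,
\[
\|Gf\|_{V^2}\le C_k\sqrt M\log(RM),\qquad \|\Pi_{N_0}U_Pf-Gf\|_\infty\le C_kMR^{-c}.
\]
\end{theorem}

The exponent $2$ comes from Plancherel's theorem alone: every dyadic frequency piece of $U_Pf$ has quadratic variation $O(\sqrt M)$. The difficulty is to add up infinitely many pieces. We order the scales by a monotone height, which measures how well $P$ can be approximated by rational polynomials. The scales of height at least $R$ form the error term. Of the other scales, all but $O(\log R)$ see one and the same rational polynomial. We treat these together, using that variation is invariant under changes of variable. Weyl's inequality only determines the value of $c$, which does not affect the final exponents.

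For \eqref{eq:time} we replace Plancherel's theorem by Bourgain's estimate \cite{Bourgain} for exponential sums over squares. In this case all rational times with denominator at most $R$ contribute, and we control them jointly by a Rademacher--Menshov argument.

\subsection{Organization}
Section \ref{sec:prelim} contains the facts on $V^s$ that we need, including the reduction to step functions. The height of a polynomial is studied in Section \ref{sec:weyl}. In Section \ref{sec:step} we prove Theorem \ref{thm:split} and its counterpart for the time variable of the Schr\"odinger group. Theorem \ref{thm:main} and Corollary \ref{cor:H} are proved in Section \ref{sec:main}, which is followed by two open problems.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
The distance from $x$ to the nearest integer is denoted by $\|x\|$, and $\|f\|_\infty:=\sup|f|$. Constants implied by $\lesssim$ may depend on $k$, on the exponents involved and on a parameter $\varepsilon>0$ when one is present.

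Let $\D:=\{1,2,4,\dots\}$. Sums over $N$ run over $\D$, and a \emph{block} is a finite set of consecutive elements of $\D$. Fix an even $\varphi\in C_c^\infty(-2,2)$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-1,1]$, and set $\psi:=\varphi-\varphi(2\,\cdot)$. The operator $\Pi_N$ has symbol $\varphi(n/N)$, so that
\begin{equation}\label{eq:Pi}
\Pi_Nf(x)=\int_\R\check\varphi(z)f(x-z/N)\dd z .
\end{equation}
Put $\Delta_1:=\Pi_1$. For $N\ge2$ put $\Delta_N:=\Pi_N-\Pi_{N/2}$ and
\[
H_N(P;x):=\sum_{n\ne0}\psi(n/N)\frac{e(P(n)+nx)}{2\pi in}.
\]
The derivative $df$ of an $M$-step function is a measure of total variation at most $2M$, and
\begin{equation}\label{eq:conv}
\Delta_NU_Pf=H_N(P;\cdot)*df,\qquad N\ge2 .
\end{equation}

\subsection{The spaces $V^s$}
For $s\in[1,\infty)$ and $f\colon\T\to\C$ let
\[
[f]_{V^s}:=\sup_{x_0<\dots<x_m\le x_0+1}\Big(\sum_{i=1}^{m}|f(x_{i})-f(x_{i-1})|^s\Big)^{1/s},\qquad \|f\|_{V^s}:=\|f\|_\infty+[f]_{V^s}.
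\]
We use the same seminorm for finite sequences. The norm decreases in $s$, is invariant under translations and is lower semicontinuous under pointwise convergence. In particular, the operators $\Pi_N$ are uniformly bounded on $V^s$ by \eqref{eq:Pi}. For $1\le\rho<r<\infty$ we have
\begin{equation}\label{eq:interp}
\|g\|_{V^r}\lesssim\|g\|_{V^\rho}^{\rho/r}\|g\|_\infty^{1-\rho/r}.
\end{equation}
If at most $B$ of the functions $g_i$ are nonzero at any given point, then every increment of $\sum_ig_i$ has at most $2B$ nonzero terms, and so
\begin{equation}\label{eq:overlap}
\Big\|\sum_ig_i\Big\|_{V^\rho}\lesssim B\Big(\sum_i\|g_i\|_{V^\rho}^\rho\Big)^{1/\rho}.
\end{equation}

The following lemma combines the decomposition in \cite[Lemma 2]{CRS} with a standard interpolation argument (cf.\ \cite{BP}).

\begin{lemma}\label{lem:reduction}
Let $\mathcal T\colon L^1(\T)\to C(\T)$ be bounded and linear, let $1\le\rho<r<\infty$ and $c\in(0,1]$. Suppose that for every $\varepsilon>0$, every $M$-step function $f$ and every $R\ge2$ one can write $\mathcal Tf=g+b$ with
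\[
\|g\|_{V^\rho}\le C_\varepsilon\sqrt M(RM)^\varepsilon,\qquad\|b\|_\infty\le C_\varepsilon MR^{-c}.
\]
Then $\|\mathcal Tf\|_{V^r}\le C\|f\|_{V^s}$ for $s\in[1,2)$, where $C$ depends only on $\rho,r,s,c$ and the constants $C_\varepsilon$.
\end{lemma}

\begin{proof}
Choose $0<\eta<1-\rho/r$ with $s(\frac12+\eta)<1$, and put $\varepsilon=c\eta/2$. Let $f$ be an $M$-step function, and let $g_i+b_i$ be the splitting for $R=(2^{i+1}M)^{1/c}$, $i\ge0$. Then $\|g_i\|_{V^\rho}\lesssim M^{1/2+\eta}2^{i\eta}$ and $\|b_i\|_\infty\lesssim2^{-i}$. Since $\mathcal Tf=g_0+\sum_i(g_{i+1}-g_i)$ and $g_{i+1}-g_i=b_i-b_{i+1}$, inequality \eqref{eq:interp} yields
\begin{equation}\label{eq:atom}
\|\mathcal Tf\|_{V^r}\lesssim M^{1/2+\eta}\sum_{i\ge0}2^{i\eta}2^{-i(1-\rho/r)}\lesssim M^{1/2+\eta}.
\end{equation}

Now let $\|f\|_{V^s}\le1$. Replacing $f(x)$ by $f(x+)$ changes $f$ on a countable set and does not increase its norm, so we may assume that $f$ is right-continuous. For $m\ge0$ let $x_0=0$ and
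\[
x_{i+1}=\inf\{x>x_i:|f(x)-f(x_i)|>2^{-m}\},
\]
with $\inf\emptyset=\infty$. If $x_{i+1}$ is finite, then $x_{i+1}>x_i$ and $|f(x_{i+1})-f(x_i)|\ge2^{-m}$. Hence at most $2^{ms}$ of these points lie in $(0,1)$. Let $F_m=f(x_i)$ on $[x_i,x_{i+1})\cap[0,1)$. Then
\begin{equation}\label{eq:Fm}
\|f-F_m\|_\infty\le2^{-m},\qquad\|F_m\|_{V^s}\le1 .
\end{equation}
The function $F_0$ is a $2$-step function, and $\frac132^m(F_m-F_{m-1})$ is an $M$-step function with $M\lesssim2^{ms}$. By \eqref{eq:atom} we obtain $\|\mathcal Tf\|_{V^r}\lesssim\sum_{m\ge0}2^{-m}2^{ms(1/2+\eta)}\lesssim1$.
\end{proof}

\subsection{Estimates at a single scale}
The next lemma is a localized form of the classical embedding $B^{1/\rho}_{\rho,1}\hookrightarrow V^\rho$ (see \cite{Peetre}, and \cite[Lemma 3.3]{DLV} for a vector-valued version).

\begin{lemma}\label{lem:sampling}
Let $\rho\in[1,\infty)$ and let $g$ be a trigonometric polynomial of degree at most $L\geq 1$.
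\begin{enumerate}[(i)]
\item If $Y\subseteq\T$ is $1/L$-separated, then $\big(\sum_{y\in Y}|g(y)|^\rho\big)^{1/\rho}\lesssim L^{1/\rho}\|g\|_{L^\rho}$.
\item If $E\subseteq\T$ meets each arc $J_i=[i/L,(i+1)/L)$ in at most two intervals, then $\|\one_Eg\|_{V^\rho}\lesssim L^{1/\rho}\|g\|_{L^\rho}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m_i=L\int_{J_i}|g|+\int_{J_i}|g'|$. The inequalities of H\"older and Bernstein give $\sum_im_i^\rho\lesssim L\|g\|_{L^\rho}^\rho$. Since $|g|\le m_i$ on $J_i$, this proves (i). For (ii), fix a partition. The total variation of $\one_Eg$ on $J_i$ is $O(m_i)$, so the $\rho$-th powers of the increments within $J_i$ add up to $O(m_i^\rho)$. Any other increment, say from $J_i$ to $J_{i'}$, is at most $m_i+m_{i'}$, and each index occurs in a bounded number of these.
\end{proof}

\begin{lemma}\label{lem:L2}
Let $N\ge2$ and let $\mu$ be a complex measure on $\T$ supported on at most $M$ points. Suppose that $|\mu(J)|\le4$ for all arcs $J$ of length $\frac1{4N}$. Then $\|H_N(0;\cdot)*\mu\|_{L^2}\lesssim(M/N)^{1/2}$.
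\end{lemma}

\begin{proof}
Let $\delta=\frac1{4N}$. The function $y\mapsto\mu((y,y+\delta])$ is bounded by $4$ and vanishes outside a set of measure $M\delta$. Its Fourier coefficient at $n\ne0$ is $\widehat\mu(n)(e(n\delta)-1)/(2\pi in)$. Since $|e(n\delta)-1|\gtrsim1$ for $N/2\le|n|\le2N$, the claim follows from Plancherel's theorem.
\end{proof}

Taking $\mu=df$ and using Lemma \ref{lem:sampling}(ii) with $E=\T$, we find for every $M$-step function $f$ and every $N\in\D$ that
\begin{equation}\label{eq:single}
\|\Delta_Nf\|_{L^2}\lesssim(M/N)^{1/2},\qquad\|\Delta_NU_Pf\|_{V^2}\lesssim\sqrt M,
\end{equation}
the case $N=1$ being trivial.

\section{Weyl sums and heights}\label{sec:weyl}
In this section we show that the scales at which $P$ is far from every rational polynomial of small denominator contribute little to $U_Pf$. We use Weyl's inequality in the following standard form. It is obtained from \cite[Proposition 4.3]{GT} on noting that $L\ge\tau N$ and multiplying the denominator by $k!$ to pass from the binomial to the monomial basis.

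\begin{lemma}\label{lem:weyl}
There is an $A=A_k\ge1$ such that the following holds. If $P\in\calP_k$, $0<\tau\le\frac12$, $1\le L\le N$ and $|\sum_{n=1}^Le(P(n))|\ge\tau N$, then there is an integer $1\le q\le\tau^{-A}$ with $\|q\alpha_j\|\le\tau^{-A}N^{-j}$ for $1\le j\le k$.
\end{lemma}

Define the \emph{height} of $P\in\calP_k$ at scale $N$ by
\[
h_P(N):=\min_{q\ge1}\max\big\{q,\,N^2\|q\alpha_2\|,\dots,N^k\|q\alpha_k\|\big\},
\]
where $q$ is an integer. The height is non-decreasing in $N$, satisfies $h_P(1)=1$ and does not depend on $\alpha_0$ and $\alpha_1$. Summation by parts and Lemma \ref{lem:weyl}, applied to $P(\pm n)\pm nx$, give $\|H_N(P;\cdot)\|_\infty\lesssim h_P(N)^{-1/A}$. Hence, for every $M$-step function $f$,
\begin{equation}\label{eq:weylblock}
\|\Delta_NU_Pf\|_\infty\lesssim M\,h_P(N)^{-1/A}.
\end{equation}

Suppose that $h_P(N_*)\le R$. Then there are integers $1\le q\le R$ and $a_2,\dots,a_k$ with $|q\alpha_j-a_j|\le RN_*^{-j}$. We call
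\[
P_0(n):=\alpha_0+\alpha_1n+\frac1q\sum_{j=2}^ka_jn^j
\]
a \emph{rational model} of $P$ at scale $N_*$. For $N\le N_*$ and $|n|\le2N$ we have $|P(n)-P_0(n)|\lesssim R(N/N_*)^2$. Since $|\widehat f(n)|\le M/|n|$ for $n\neq 0$, it follows that
\begin{equation}\label{eq:model}
\sum_{N\le N_*/R}\,\sum_{n\in\Z}\big|e(P(n))-e(P_0(n))\big|\,|\widehat{\Delta_Nf}(n)|\lesssim M/R .
\end{equation}
Moreover, $U_{P_0}f=e(\alpha_0)(\nu*f)(\cdot+\alpha_1)$, where $\nu$ is the measure on $\frac1q\Z/\Z$ with
\begin{equation}\label{eq:nu}
\widehat\nu(n)=e\Big(\frac1q\sum_{j=2}^ka_jn^j\Big),\qquad\nu(\{b/q\})=\frac1q\sum_{n=1}^q\widehat\nu(n)e(bn/q).
\end{equation}

The next proposition is a quantitative tail version of Theorem \ref{thm:AO}. Its proof follows the circle method approach of \cite{AO,SW}.

\begin{proposition}\label{prop:tail}
Let $c=\frac1{2A}$, $P\in\calP_k$ and $R\ge2$. If $\calB$ is a block on which $h_P\ge R$, then for every $M$-step function $f$,
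\[
\Big\|\sum_{N\in\calB}\Delta_NU_Pf\Big\|_\infty\lesssim MR^{-c}.
\]
\end{proposition}

\begin{proof}
By monotonicity, $\calB$ splits into blocks on which $R^{2^i}\le h_P<R^{2^{i+1}}$, $i\ge0$. It therefore suffices to prove the bound $MR^{-1/A}\log R$ under the assumption that $R\le h_P<R^2$ on $\calB$.

Let $N_*=\max\calB$ and let $P_0$ be a rational model at scale $N_*$, with $q\le R^2$ and $|q\alpha_j-a_j|\le R^2N_*^{-j}$. Put
\[
\calB'=\{N\in\calB:R^2<N\le N_*/R^2\}.
\]
The set $\calB\setminus\calB'$ has $O(\log R)$ elements, and for these we use \eqref{eq:weylblock}. Assume that $\calB'\ne\emptyset$. By \eqref{eq:model} with $R^2$ in place of $R$, replacing $P$ by $P_0$ on $\calB'$ costs $O(MR^{-2})$. In view of \eqref{eq:conv}, it remains to show that
\begin{equation}\label{eq:nuK}
\|\nu*K\|_\infty\lesssim R^{-1/A},\qquad\text{where }K=\sum_{N\in\calB'}H_N(0;\cdot).
\end{equation}

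Let $q_0\le q$ be the least common denominator of $a_2/q,\dots,a_k/q$. For $N\in\calB'$ and $j\ge2$ we have $N^j\|q_0\alpha_j\|\le R^2(N/N_*)^2\le1$, and thus $R\le h_P(N)\le q_0$. If $|\nu(\{b/q\})|=2\tau>0$, we apply Lemma \ref{lem:weyl} to the sum in \eqref{eq:nu} extended over $m$ periods. Letting $m\to\infty$ gives $q_0\le\tau^{-A}$. Hence all atoms of $\nu$ have modulus at most $2R^{-1/A}$.

The function $H_N(0;\cdot)$ is odd with derivative $O(N)$. Together with two summations by parts, this gives $|H_N(0;x)|\lesssim\min\{N\|x\|,(N\|x\|)^{-2}\}$. As $N>q$ on $\calB'$, we obtain $|K(x)|\lesssim\min\{1,(q\|x\|)^{-2}\}$. Therefore $\sum_{b=1}^q|K(x-b/q)|\lesssim1$, and \eqref{eq:nuK} follows.
\end{proof}

\section{Variational estimates for step functions}\label{sec:step}
\subsection{Variation in space}
We first treat the rational models. Summing \eqref{eq:single} over the relevant scales is not enough, since jumps of different translates of $f$ may be arbitrarily close to each other. A change of variable separates them.

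\begin{proposition}\label{prop:rational}
Let $\nu$ be a measure on $\frac1q\Z/\Z$ with $|\widehat\nu|=1$. For every $M$-step function $f$,
\[
\|\nu*f\|_{V^2}\lesssim\sqrt M\log(2qM).
\]
\end{proposition}

\begin{proof}
Let $Y\subseteq\T$ consist of the translates by $\frac1q\Z$ of $0$ and of the jump points of $f$. The cardinality $L$ of $Y$ is a multiple of $q$, and $L\le q(M+1)$. Let $\sigma$ be the increasing homeomorphism of $\T$ which fixes $0$, maps $\frac1L\Z/\Z$ onto $Y$ and is affine in between. It commutes with the translation by $1/q$, so $(\nu*f)\circ\sigma=\nu*(f\circ\sigma)$. Composition with $\sigma$ preserves the $V^2$-norm and the class of $M$-step functions. We may therefore assume that $g=\nu*f$ is constant on each arc $[i/L,(i+1)/L)$.

The function $\widetilde g(x)=L\int_0^{1/L}g(x+y)\dd y$ agrees with $g$ at the points $i/L$, so $\|g\|_{V^2}\le\|\widetilde g\|_{V^2}$. Its Fourier coefficients are bounded by $\min\{1,L/|n|\}|\widehat f(n)|$. Lemma \ref{lem:sampling} and \eqref{eq:single} now give
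\[
\|\widetilde g\|_{V^2}\lesssim\sum_NN^{1/2}\min\{1,L/N\}\|\Delta_Nf\|_{L^2}\lesssim\sqrt M\log(2L).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Let $N_*\in\D$ be maximal with $N_*\le N_0$ and $h_P(N_*)\le R$. Let $P_0$ be a rational model at scale $N_*$, and define
\begin{equation}\label{eq:G}
G:=\sum_{N\le N_*/R}\Delta_NU_{P_0}+\sum_{N_*/R<N\le N_*}\Delta_NU_P .
\end{equation}
The first sum is either empty or of the form $\Pi_{N'}U_{P_0}$, and is covered by Proposition \ref{prop:rational}. The second has $O(\log R)$ terms, each of which is covered by \eqref{eq:single}. This proves the bound for $\|Gf\|_{V^2}$. The remainder is
\begin{equation}\label{eq:rem}
\Pi_{N_0}U_P-G=\sum_{N\le N_*/R}\Delta_N(U_P-U_{P_0})+\sum_{N_*<N\le N_0}\Delta_NU_P ,
\end{equation}
and we conclude by \eqref{eq:model} and Proposition \ref{prop:tail}.
\end{proof}

\subsection{Variation in time for the Schr\"odinger group}
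Write $S_t:=U_{tn^2}$ for $t\in\T$, and fix $\rho\in(4,\infty)$. Bourgain \cite{Bourgain} proved that
\[
\Big\|t\mapsto\sum_{n=0}^Lc_ne(n^2t)\Big\|_{L^\rho(\T)}\lesssim L^{\frac12-\frac2\rho}\Big(\sum_{n=0}^L|c_n|^2\Big)^{1/2}.
\]
If $g$ is a trigonometric polynomial of degree at most $L$, then $t\mapsto S_tg(x)$ has degree at most $L^2$. For sets $Y$ and $E$ as in Lemma \ref{lem:sampling}, with $L^2$ in place of $L$, we therefore have
\begin{equation}\label{eq:bourgain}
\Big(\sum_{t\in Y}|S_tg(x)|^\rho\Big)^{1/\rho}+\big\|t\mapsto\one_E(t)S_tg(x)\big\|_{V^\rho}\lesssim L^{1/2}\|g\|_{L^2},\qquad x\in\T.
\end{equation}

For $R\ge2$, let $\calF\subseteq\T$ be the set of fractions with denominator at most $R$. This set is symmetric and $R^{-2}$-separated. By \eqref{eq:nu}, for $t_0\in\calF$ the operator $S_{t_0}$ is convolution with a measure $\nu_{t_0}$ that is supported in $\calF$ and has total variation at most $R$. Thus $S_{t_0}g(0)=T(g|_\calF)(t_0)$, where
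\[
Tv(t_0):=\sum_{y\in\calF}\nu_{t_0}(\{y\})v(-y),\qquad v\in\C^\calF .
\]

\begin{lemma}\label{lem:RM}
Let $v_0,\dots,v_m\in\C^\calF$ have entries of modulus at most $1$, and suppose that consecutive vectors differ in at most one entry. Then, uniformly in $R$,
\[
\Big(\sum_{t_0\in\calF}\big[i\mapsto Tv_i(t_0)\big]_{V^\rho}^\rho\Big)^{1/\rho}\lesssim\sqrt m .
\]
\end{lemma}

\begin{proof}
We first show that $\|T\|_{\ell^2\to\ell^\rho}\lesssim1$. Let $L=\lceil2R^2\rceil$ and $F(x)=\big(\frac{\sin\pi Lx}{L\sin\pi x}\big)^2$. Then $F(0)=1$, $F(x)\le(2L\|x\|)^{-2}$ and $0\le\widehat F\le1/L$. The off-diagonal row sums of the symmetric matrix $(F(y-y'))_{y,y'\in\calF}$ are at most $\frac12$. Given $v$, we can therefore find $g=\sum_{y\in\calF}\gamma_yF(\cdot-y)$ with $g|_\calF=v$ and $\|\gamma\|_{\ell^2}\le2\|v\|_{\ell^2}$. Since $\widehat F^2\le\widehat F/L$,
\[
\|g\|_{L^2}^2\le\frac1L\sum_{y,y'\in\calF}\gamma_y\overline{\gamma_{y'}}F(y-y')\lesssim\frac1L\|v\|_{\ell^2}^2 .
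\]
Now \eqref{eq:bourgain} with $Y=\calF$ gives $\|Tv\|_{\ell^\rho}\lesssim\|v\|_{\ell^2}$.

By repeating $v_m$ we may assume that $m$ is a power of two. Every interval of integers is a disjoint union of dyadic intervals, with at most two of each length. For a scalar sequence this yields the Rademacher--Menshov inequality (cf.\ \cite{LL})
\[
[i\mapsto a_i]_{V^\rho}\le2\sum_{1\le 2^l\le m}\Big(\sum_{0\le i<m2^{-l}}|a_{(i+1)2^l}-a_{i2^l}|^\rho\Big)^{1/\rho}.
\]
We have $\|v_{(i+1)2^l}-v_{i2^l}\|_{\ell^2}\le2\cdot2^{l/2}$. By Minkowski's inequality, the quantity in the lemma is therefore at most a constant times
\[
\sum_{1\le 2^l\le m}(m2^{-l})^{1/\rho}2^{l/2}\lesssim\sqrt m .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:schr}
Let $f$ be an $M$-step function, $x\in\T$, $N_0\in\D$ and $R\ge2$. Then $u(t):=\Pi_{N_0}S_tf(x)$ can be written as $u=g+b$ with
\[
\|g\|_{V^\rho}\lesssim\sqrt M(\log R)^{3/2},\qquad\|b\|_\infty\lesssim MR^{-c}.
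\]
\end{proposition}

\begin{proof}
After translating $f$ we may take $x=0$. Put $u_N(t)=\Delta_NS_tf(0)$, and let $N_1\in\D$ be minimal with $N_1\ge R^5$. By \eqref{eq:single} and \eqref{eq:bourgain} we have $\|u_N\|_{V^\rho}\lesssim\sqrt M$, so the $O(\log R)$ terms with $N\le N_1$ can be put into $g$. From now on, $N$ ranges over $N_1<N\le N_0$.

Let $d(y)=\operatorname{dist}(y,\calF)$. On an arc of length less than $R^{-2}/2$, the function $d$ has at most two intervals of monotonicity. Define
\[
E_N=\{t:d(t)\le RN^{-2}\},\qquad E_N'=\{t:d(t)\le R^{-1}N^{-2}\},
\]
and for $t\in E_N$ let $t_0$ denote the nearest point of $\calF$. For fixed $t$, the scales $N$ with $t\notin E_N$ form a block on which $h_{tn^2}\ge R$. Proposition \ref{prop:tail} gives
\begin{equation}\label{eq:err1}
\Big\|\sum_N(1-\one_{E_N})u_N\Big\|_\infty\lesssim MR^{-c}.
\end{equation}

\emph{Step 1: each jump matters at few scales.} Let $t=t_0+\tau\in E_N$. Then $H_N(tn^2;\cdot)=\nu_{t_0}*H_N(\tau n^2;\cdot)$. The function $H_N(\tau n^2;\cdot)$ is odd with derivative $O(N)$, and its sequence of Fourier coefficients has total variation $O(R/N)$. Hence
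\[
|H_N(\tau n^2;z)|\lesssim R\min\{N\|z\|,(N\|z\|)^{-1}\}.
\]
All points of $\calF$, except for one nearest to $y$, are at distance at least $R^{-2}/2$ from $y$. Therefore
\begin{equation}\label{eq:kernel}
|H_N(tn^2;-y)|\lesssim R^2\min\{Nd(y),(Nd(y))^{-1}\}+R^4/N,\qquad t\in E_N,\ y\in\T .
\end{equation}
Let $\mu_N$ be the restriction of $df$ to $\{y:R^{-3}\le Nd(y)\le R^3\}$, let $M_N$ be the number of its atoms, and put
\[
w_N(t)=\int_\T H_N(tn^2;-y)\dd\mu_N(y)=S_t\big(H_N(0;\cdot)*\mu_N\big)(0).
\]
Clearly $\sum_NM_N\lesssim M\log R$. For each jump $y$ of $f$, the sum of the right-hand side of \eqref{eq:kernel} over those $N$ for which $y$ is not an atom of $\mu_N$ is $O(1/R)$. By \eqref{eq:conv} we get
\begin{equation}\label{eq:err2}
\sum_N\one_{E_N}|u_N-w_N|\lesssim M/R .
\end{equation}
Furthermore, $|u_N(t)-u_N(t_0)|\lesssim MN^2d(t)$, so that
\begin{equation}\label{eq:err3}
\sum_N\one_{E_N'}(t)|u_N(t)-u_N(t_0)|\lesssim M/R .
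\end{equation}
By \eqref{eq:err1}, \eqref{eq:err2} and \eqref{eq:err3}, it remains to estimate the $V^\rho$-norms of
\[
g_1(t)=\sum_N\one_{E_N\setminus E_N'}(t)w_N(t),\qquad g_2(t)=\sum_N\one_{E_N'}(t)u_N(t_0).
\]

\emph{Step 2: the function $g_1$.} An arc $J$ of length $\frac1{4N}$ meets the set defining $\mu_N$ in at most two intervals. Since $|df(I)|\le2$ for every interval $I$, we have $|\mu_N(J)|\le4$. Lemma \ref{lem:L2} and \eqref{eq:bourgain} give $\|\one_{E_N\setminus E_N'}w_N\|_{V^\rho}\lesssim\sqrt{M_N}$. Every $t$ lies in $O(\log R)$ of the sets $E_N\setminus E_N'$, so by \eqref{eq:overlap},
\[
\|g_1\|_{V^\rho}\lesssim\log R\,\Big(\sum_NM_N^{\rho/2}\Big)^{1/\rho}\lesssim\sqrt M(\log R)^{3/2}.
\]

\emph{Step 3: the function $g_2$.} For $K\in\D$ with $N_1\le K\le N_0$, let $v^K=(\Pi_Kf)|_\calF$. The function $g_2$ is supported in disjoint arcs centered at the points $t_0\in\calF$. Near $t_0$ it equals $Tv^{K(t)}(t_0)-Tv^{N_1}(t_0)$, where $K(t)$ is a non-increasing function of $|t-t_0|$. Hence, by \eqref{eq:overlap},
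\begin{equation}\label{eq:g2}
\|g_2\|_{V^\rho}\lesssim\Big(\sum_{t_0\in\calF}\big[K\mapsto Tv^K(t_0)\big]_{V^\rho}^\rho\Big)^{1/\rho}.
\end{equation}
By \eqref{eq:Pi} we have $v^K=\int_\R\check\varphi(z)v^{K,z}\dd z$ with $v^{K,z}=f(\cdot-z/K)|_\calF$. Fix $z$. As $\sigma$ moves from $z/N_1$ to $z/N_0$, the entry $f(y-\sigma)$ changes only when $y-\sigma$ passes a jump of $f$. A given jump is passed at most $1+|z|R^2/N_1\le1+|z|$ times by all $y\in\calF$ together. Carrying out simultaneous changes one after the other, we see that $(v^{K,z})_K$ is, up to repetitions, a subsequence of a sequence as in Lemma \ref{lem:RM} with $m\le M(1+|z|)$. That lemma, \eqref{eq:g2} and Minkowski's inequality yield
\[
\|g_2\|_{V^\rho}\lesssim\sqrt M\int_\R|\check\varphi(z)|(1+|z|)^{1/2}\dd z\lesssim\sqrt M .\qedhere
\]
\end{proof}

\section{Main Result}\label{sec:main}
\subsection{Sufficiency of the conditions}
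We now pass from step functions to general data, first for the truncated operators.

\begin{theorem}\label{thm:trunc}
Let $k\ge2$, $s\in[1,2)$ and $f\in V^s$. Uniformly in $P\in\calP_k$, $N_0\in\D$ and $x\in\T$,
\begin{align}
\|\Pi_{N_0}U_Pf\|_{V^r}&\lesssim\|f\|_{V^s},&&r\in(2,\infty),\label{eq:tspace}\\
\big\|t\mapsto\Pi_{N_0}U_{P+tn^2}f(x)\big\|_{V^r}&\lesssim\|f\|_{V^s},&&r\in(4,\infty).\label{eq:ttime}
\end{align}
\end{theorem}

\begin{proof}
Estimate \eqref{eq:tspace} follows from Theorem \ref{thm:split} and Lemma \ref{lem:reduction} with $\rho=2$. In the same way, Proposition \ref{prop:schr} with $4<\rho<r$ gives \eqref{eq:ttime} for $P=0$.

For general $P$ we may assume that $\alpha_2=0$, by a translation in $t$. Then $h_{P+tn^2}\ge h_P$ for every $t$. Fix $4<\rho<r$, an $M$-step function $f$ and $R\ge2$, and let $G$ be as in \eqref{eq:G}. We apply $S_t$ to \eqref{eq:rem}. By \eqref{eq:model} and Proposition \ref{prop:tail} for the polynomial $P+tn^2$,
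\[
\sup_{t\in\T}\big|\Pi_{N_0}U_{P+tn^2}f(x)-S_tGf(x)\big|\lesssim MR^{-c}.
\]
By Lemma \ref{lem:reduction} it thus suffices to show that $\|t\mapsto S_tGf(x)\|_{V^\rho}\lesssim\sqrt M(RM)^\varepsilon$ for every $\varepsilon>0$.

The second sum in \eqref{eq:G} contributes $O(\sqrt M\log R)$, by \eqref{eq:single} and \eqref{eq:bourgain}. The first sum, if nonempty, gives $\Pi_{N'}S_tF(x)$ with $F=U_{P_0}f$. The function $F$ is piecewise constant with at most $RM$ jumps. For $\sigma\in[1,2)$, the case $P=0$ of \eqref{eq:ttime}, H\"older's inequality and Proposition \ref{prop:rational} give
\[
\|t\mapsto\Pi_{N'}S_tF(x)\|_{V^\rho}\lesssim\|F\|_{V^\sigma}\lesssim(RM)^{\frac1\sigma-\frac12}\|F\|_{V^2}\lesssim(RM)^{\frac1\sigma-\frac12}\sqrt M\log(RM).
\]
Taking $\sigma$ close to $2$ completes the proof.
\end{proof}

\begin{proof}[Proof of the positive assertions of Theorem \ref{thm:main}]
Let $f\in V^s$ with $s<2$, and let $r\in(2,\infty)$. By \eqref{eq:tspace} and Helly's selection principle for $V^r$ (see \cite{MO}), a subsequence of $(\Pi_NU_Pf)_N$ converges pointwise to some $u\in V^r$, which represents the $L^2$-function $U_Pf$. The Fourier series of a function in $V^r$ converges at every point to the mean of its one-sided limits \cite{Young}. Since $\check\varphi$ is even, $\Pi_Nu$ has the same pointwise limit by \eqref{eq:Pi}. So the series $U_Pf$ converges everywhere and $\Pi_NU_Pf\to U_Pf$ pointwise. Now \eqref{eq:space} and \eqref{eq:time} follow from Theorem \ref{thm:trunc} by lower semicontinuity, and the case $r=\infty$ follows from any finite $r$.

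If some $\alpha_j$ with $j\ge2$ is irrational, then $h_P(N)\to\infty$. By Proposition \ref{prop:tail}, $\Pi_NU_PF$ then converges uniformly for every step function $F$, so $U_PF$ is continuous. Let $s<\sigma<2$. By \eqref{eq:Fm} and \eqref{eq:interp}, the right-continuous version of $f$ is a limit of step functions in $V^\sigma$. Hence \eqref{eq:space} shows that $U_Pf$ is a uniform limit of continuous functions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:H}]
We have $H(P;\cdot)=U_Pf$ for the function $f(x)=\frac12-x$ on $[0,1)$, so the first assertion is contained in Theorem \ref{thm:main}. Since $f=\int_0^1(\one_{[0,y)}-\frac12)\dd y$ is an average of $2$-step functions, Theorem \ref{thm:split} gives
\[
\|Gf\|_{V^2}\lesssim\log R,\qquad\|\Pi_{N_0}U_Pf-Gf\|_\infty\lesssim R^{-c}.
\]
Choose $R=(C/\lambda)^{1/c}$ with $C$ so large that the second quantity is at most $\lambda/4$. If $H(P;\cdot)$ oscillates by more than $\lambda$ on each of $m$ disjoint arcs, then so does $\Pi_{N_0}U_Pf$ for large $N_0$. Consequently $m(\lambda/2)^2\le[Gf]_{V^2}^2\lesssim\log^2(2/\lambda)$.
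\end{proof}

\subsection{Necessity of the conditions}
Example \ref{ex:HL} shows that both \eqref{eq:space} and \eqref{eq:time} fail for $s\ge2$, even when $r=\infty$. By the monotonicity of the norms, the following proposition completes the proof of Theorem \ref{thm:main}. Only quadratic polynomials are needed, and the first example is a discrete version of the classical Cornu spiral.

\begin{proposition}
For $k=2$ and $s=1$, estimate \eqref{eq:space} fails for $r=2$ and estimate \eqref{eq:time} fails for $r=4$.
\end{proposition}

\begin{proof}
If \eqref{eq:space} held for $s=1$ and $r=2$, we could apply it to the truncations $\Pi_N$ of the sawtooth function and conclude that $H(P;\cdot)$ is bounded in $V^2$ uniformly in $P\in\calP_2$. Let $q$ be even and $P(n)=n^2/(2q)$. Then $e(P(n))$ has period $q$. Completing the square and using Plancherel's theorem, we see that it is the Fourier transform of the measure
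\[
\nu=\gamma\, q^{-1/2}\sum_{b=1}^qe\big(-b^2/(2q)\big)\delta_{b/q}
\]
for some $|\gamma|=1$. The derivative of $H(P;\cdot)$ is $\nu$ minus Lebesgue measure. For $1\le m\le q/1024$, the set of integers $b\in[1,q]$ with $m\le b^2/(2q)<m+\frac18$ is an interval with $\gtrsim(q/m)^{1/2}$ elements. The corresponding atoms of $\nu$ lie in a sector of angle $\pi/4$, so their sum has modulus $\gtrsim m^{-1/2}$. These intervals are disjoint, and hence $[H(P;\cdot)]_{V^2}+1\gtrsim(\log q)^{1/2}$. This is a contradiction for large $q$.

Next let $f(x)=\frac1N\sum_n\varphi(n/N)e(nx)$, so that $\|f\|_{V^1}\lesssim1$. Put $u(t)=S_tf(0)$ and $\delta=1/(8N^2)$. Averaging over the translates of the grid $\delta\Z/\Z$ gives
\[
I:=\int_0^1|u(t+\delta/2)-u(t-\delta/2)|^4\dd t\le\delta\,[u]_{V^4}^4 .
\]
On the other hand,
\[
u(t+\delta/2)-u(t-\delta/2)=\frac{2i}N\sum_n\varphi(n/N)\sin(\pi\delta n^2)e(n^2t).
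\]
The coefficients in this sum are nonnegative, and they are $\gtrsim1$ for $N/2\le n\le N$. Therefore $N^4I$ dominates, up to a constant, the number of solutions of $n_1^2+n_2^2=n_3^2+n_4^2$ in $[N/2,N]$. By Landau's theorem, only $O(N^2/\sqrt{\log N})$ integers up to $2N^2$ are sums of two squares. The Cauchy--Schwarz inequality thus gives $\gtrsim N^2\sqrt{\log N}$ solutions. It follows that $[u]_{V^4}^4\gtrsim\sqrt{\log N}$, which is unbounded.
\end{proof}

\section*{Open problems}
\begin{problem}\label{prob:weak}
Let $k\ge3$. Does $H(P;x)$ have uniformly bounded weak quadratic variation in $x$, and uniformly bounded weak quartic variation in $\alpha_2$?
\end{problem}
Our proof uses nothing but Plancherel's theorem on about $\log(2/\lambda)$ scales. Removing the logarithm from Corollary \ref{cor:H} seems to require information on Weyl sums whose size lies between square root cancellation and the range of Lemma \ref{lem:weyl}.

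\begin{problem}
For $j\ge3$, what is the critical exponent $r$ in \eqref{eq:time} when $tn^2$ is replaced by $tn^j$? Is it equal to $2j$?
\end{problem}

\end{document}
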